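\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cube}{\mathbb{D}}
\newcommand{\Dno}{\mathbf{D}^{\rm iCSI}}
\newcommand{\Dop}{\mathbf{D}^{\rm iCSI\&op}}
\newcommand{\Dlop}{\mathbf{D}^{\rm iCSI\&lop}}

\begin{document}

\title{Output Feedback Can Enlarge the Degrees of Freedom Region of a Fully Connected Rayleigh Fading Network with Instantaneous CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Output feedback is known to increase the degrees of freedom (DoF) of some networks whose transmitters lack current channel state information (CSIT), and of some networks with degenerate channel matrices or noises. It is shown here that neither defect is necessary. A single-hop, fully connected network with two transmitters, eight single-antenna receivers, four multicast messages and four private messages is studied under i.i.d.\ Rayleigh fading, independent noises and perfect instantaneous CSIT. When seven of the messages carry $1/3$ DoF each, the eighth can carry exactly $1/6$ DoF without feedback and exactly $1/3$ DoF with feedback. This answers a question raised by Vaze and Varanasi in 2011. The feedback scheme is linear and operates on triples of channel uses. The converse without feedback applies to all codes and combines additive combinatorics with the three-term relations among $2\times2$ determinants. A strict gain is also established for almost every constant channel, and for a causal relay used in place of feedback.
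\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hether} feedback can change the growth rate of capacity at high signal-to-noise ratio is one of the basic questions about Gaussian networks. For generic, fully connected networks with instantaneous channel state information at the transmitters (CSIT), the known answers are negative. Cadambe and Jafar \cite{CJ09} proved that feedback, relays and noisy cooperation leave the sum degrees of freedom (DoF) of single-antenna interference and X networks unchanged. Huang and Jafar \cite{HJ} proved the corresponding statement about cooperation for the two-user multiple-input multiple-output (MIMO) interference channel, and their argument extends to output feedback \cite{VV}. These results are often summarized by saying that feedback offers no DoF once the transmitters know the channel.

The known gains from feedback to the transmitters arise outside this setting. Some require the CSIT to be absent or outdated \cite{MAT,MJS,VV,TMPS}. Others require a special channel: link strengths that grow with different exponents \cite{ST}, rank-deficient channel matrices \cite{CSC}, or perfectly correlated noises \cite{GLSW}. Vaze and Varanasi, who showed that output feedback can enlarge the DoF region under Rayleigh fading with delayed CSIT, asked whether it ever does so with instantaneous CSIT \cite[Section I]{VV}. The closest result is that of Chae, Suh and Chung \cite{CSC}, whose rank-deficient matrices have probability zero under Rayleigh fading. To our knowledge, no fully connected network with generic gains and independent noises has been shown to benefit.

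This paper exhibits such a network. It has a two-antenna transmitter with four multicast messages, an eight-antenna transmitter with four private messages, and eight single-antenna receivers. It is thus an interference network with general message demands, of the kind studied in \cite{KRWY,WV}. No message is known at more than one node, and no node is both a source and a destination. We determine one edge of its DoF region exactly, both with and without feedback. Along this edge, seven messages carry $1/3$ DoF each, and feedback raises the DoF of the eighth from $1/6$ to $1/3$. It suffices that one transmitter observe the outputs of two of its own receivers.

The feedback scheme pairs channel states as in ergodic interference alignment (IA) \cite{NGJV}. The harder task is to show that no code without feedback can do as well. We prove that any such code on the edge is, on a large set of messages, a superposition of dilates of a single approximate additive group. Determinantal identities then limit the number of signals that one of the receivers can distinguish. Additive combinatorics was brought to DoF converses by Etkin and Ordentlich \cite{EO}, for rational gains, and was developed further in \cite{WSV,SB}. The observation that the dilations which nearly preserve a set behave like a ring comes from work on the sum-product problem \cite{BKT}. In the present network the gains are generic, and the algebraic relations are created by the zero-forcing that the demands impose. The matching scheme without feedback modifies the monomial construction of \cite{CJ08}, applied after zero-forcing as in \cite{AEV}.

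Section~\ref{sec:model} contains the model, the results and the idea of the feedback scheme. Section~\ref{sec:fb} proves the results with feedback, and Section~\ref{sec:nofb} proves the result without it. Constant channels are treated in the appendix.

\section{Channel Model, Main Results, and IA with Output Feedback}\label{sec:model}

\subsection{The Network}

Transmitter T1 has two antennas and transmitter T2 has eight. The receivers $A_1,\dots,A_4$ and $B_1,\dots,B_4$ have one antenna each. For $x,y\in\C^2$, let
\[
[x,y]=x_1y_2-x_2y_1 .
\]
The outputs at time $t$ are
\begin{align*}
Y_{A_m}(t)&=[a_m(t),X_1(t)]+G_m(t)X_2(t)+Z_{A_m}(t),\\
Y_{B_j}(t)&=[b_j(t),X_1(t)]+G_{4+j}(t)X_2(t)+Z_{B_j}(t),
\end{align*}
for $m,j\in\{1,2,3,4\}$. Here $a_m(t),b_j(t)\in\C^2$, and $G_i(t)$ is the $i$th row of $G(t)\in\C^{8\times8}$. The entries of the state $H(t)=(a(t),b(t),G(t))$ and the noises are all i.i.d.\ $\mathcal{CN}(0,1)$, also across time. The channel row vector from T1 to $A_m$ is $(-a_{m2},a_{m1})$, so this is the usual Rayleigh model. The bracket notation merely makes $a_m$ the direction that $A_m$ cannot hear. The power constraints are $\mathbb{E}\|X_k(t)\|^2\le P$.

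There are eight independent, uniformly distributed messages. T1 holds $W_1,\dots,W_4$ and T2 holds $U_1,\dots,U_4$. The demands are as follows:
\begin{itemize}
\item receiver $A_m$ wants the three messages $W_l$ with $l\ne m$;
\item receiver $B_j$ wants $W_j$ and $U_j$.
\end{itemize}
All nodes know $H(1),\dots,H(t)$ at time $t$. Each receiver decodes from its own outputs and the states. Three settings are considered.
\begin{itemize}
\item \emph{No feedback:} each input depends only on the states and on the messages of its transmitter.
\item \emph{Limited output feedback:} in addition, T2 learns $Y_{B_1}(t)$ and $Y_{B_2}(t)$ at time $t+1$.
\item \emph{Output feedback:} both transmitters learn all eight outputs of time $t$ at time $t+1$.
\end{itemize}
A rate tuple is achievable if the average error probability can be made arbitrarily small. The DoF region is the set of limits $(d_1,\dots,d_4;e_1,\dots,e_4)$ of achievable rate tuples divided by $\log P$, along sequences $P\to\infty$. The coordinate $d_m$ belongs to $W_m$, and $e_j$ belongs to $U_j$. The three regions are closed and are denoted, in the order above, by
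\[
\Dno\subseteq\Dlop\subseteq\Dop .
\]
All achievability results below hold along every sequence $P\to\infty$.

A property holds \emph{generically} if it holds outside the zero set of a nonzero polynomial. We use the standard fact that $\mathbb{E}\,\big|\log|u(H(t))|\big|<\infty$ for every nonzero rational function $u$.

\subsection{Main Results}

\begin{theorem}[Outer bound with output feedback]\label{thm:outer}
Every point of $\Dop$ satisfies
\[
\sum_{l\ne m}d_l\le1\quad\text{for all }m,\qquad\quad d_1+d_2+d_3+d_4+e_i+e_j\le2\quad\text{for all }i\ne j .
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outer}.
\end{IEEEproof}

\begin{definition}
For $e\ge0$, let $\mathbf{d}(e)=\big(\tfrac13,\tfrac13,\tfrac13,\tfrac13;\,e,\tfrac13,\tfrac13,\tfrac13\big)$.
\end{definition}

These are the points at which equality holds in the first four bounds of Theorem~\ref{thm:outer} and in the three remaining bounds that do not involve $e_1$.

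\begin{theorem}[DoF with feedback]\label{thm:fb}
The point $\mathbf{d}(e)$ belongs to $\Dlop$ if and only if $e\le\frac13$. The same holds for $\Dop$.
\end{theorem}
\begin{IEEEproof}
Necessity follows from Theorem~\ref{thm:outer}. The scheme is given in Section~\ref{sec:scheme} and analyzed in Section~\ref{sec:fbach}.
\end{IEEEproof}

\begin{theorem}[DoF without feedback]\label{thm:nofb}
The point $\mathbf{d}(e)$ belongs to $\Dno$ if and only if $e\le\frac16$. The converse holds even if the whole state sequence is known in advance.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:nofb}.
\end{IEEEproof}

\begin{corollary}
We have $\Dno\subsetneq\Dlop$. The largest DoF that all eight messages can have simultaneously is $1/3$ with feedback and is strictly smaller without it.
\end{corollary}
\begin{IEEEproof}
The symmetric DoF is at most $1/3$ by Theorem~\ref{thm:outer}. The point $\mathbf{d}(1/3)$ lies in $\Dlop$ and outside the closed set $\Dno$.
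\end{IEEEproof}

The gain can also be obtained without any feedback link.

\begin{corollary}\label{cor:relay}
Suppose that there is no feedback, and add a strictly causal full-duplex relay with two receive antennas, eight transmit antennas and i.i.d.\ Rayleigh links. Then $\mathbf{d}(1/3)$ is achievable. Hence a relay can enlarge the DoF region of a fully connected network with instantaneous CSIT.
\end{corollary}
\begin{IEEEproof}
See Section~\ref{sec:fbach}.
\end{IEEEproof}

Nor does the gain depend on time variation.

\begin{theorem}[Constant channels]\label{thm:const}
Let $H(t)=H$ for all $t$. For Lebesgue-almost every $H$, the point $\mathbf{d}(1/3)$ is achievable with limited output feedback, whereas no point $\mathbf{d}(e)$ with $e>1/6$ is achievable without feedback.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Interference Alignment with Output Feedback}\label{sec:scheme}

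The scheme rests on the following identity.

\begin{lemma}\label{lem:id}
For generic $(a,b)$ there are nonzero scalars $\theta_m,\delta_j$ and vectors $c_j\in\C^2$, all rational in $(a,b)$, with the following property. For every $w\in\C^4$, the vectors
\begin{equation}\label{eq:xx}
x=\sum_m w_ma_m,\qquad x'=\sum_m\theta_mw_mb_m
\end{equation}
satisfy
\begin{equation}\label{eq:id}
[a_j,x']=[c_j,x]+\delta_jw_j,\qquad j=1,\dots,4 .
\end{equation}
In particular, the linear map $w\mapsto(x,x')$ is invertible.
\end{lemma}
\begin{IEEEproof}
The quadratic forms in $y\in\C^2$ form a space of dimension three. Any three of the four forms $[y,a_m]^2$ are generically independent, by the Vandermonde determinant. The same holds for the forms $[y,a_m][y,b_m]$, as is seen by setting $b=a$. Hence there are nonzero coefficients $\gamma_m,\eta_m$, rational in $(a,b)$, such that
\[
\sum_m\gamma_m[y,a_m]^2=0,\qquad\sum_m\eta_m[y,a_m][y,b_m]=0\qquad\text{for all }y .
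\]
A bilinear form on $\C^2$ that vanishes on the diagonal is a multiple of $[y,z]$, and it is zero if it is symmetric. Therefore
\begin{equation}\label{eq:bil}
\sum_m\gamma_m[y,a_m][z,a_m]=0,\qquad\sum_m\eta_m[y,a_m][z,b_m]=\Delta\,[y,z]
\end{equation}
for some $\Delta$. The four tensors $a_m\otimes b_m$ are generically independent, so $\Delta\ne0$.

By the first identity in \eqref{eq:bil}, the two-dimensional kernel of $w\mapsto x$ is
\begin{equation}\label{eq:ker}
\big\{(\gamma_m[y,a_m])_{m=1}^4:\ y\in\C^2\big\}.
\end{equation}
Put $\theta_m=\eta_m/\gamma_m$ and $\delta_j=\Delta/\gamma_j$. For $w$ in this kernel, the second identity gives $[a_j,x']=\Delta[y,a_j]=\delta_jw_j$. Thus the linear form $w\mapsto[a_j,x']-\delta_jw_j$ factors through $x$, which is \eqref{eq:id}. Finally, \eqref{eq:id} recovers $w$ from $(x,x')$.
\end{IEEEproof}

Ignore the noise for now. Take three time slots in which $G$ is invertible, so that T2 can place any eight values it chooses at the eight receivers. Suppose that the channel of T1 is $(a,b)$ in the first slot and $(b,a)$ in the second. In other words, the two groups of receivers exchange their channel vectors. Let $w_m$ and $u_j$ be one symbol of $W_m$ and of $U_j$.

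\underline{Slot 1:} T1 sends the vector $x$ of \eqref{eq:xx}, and T2 is silent. Receiver $A_m$ obtains $[a_m,x]$, which does not involve $w_m$. From the outputs of $B_1$ and $B_2$, T2 computes $x$.

\underline{Slot 2:} T1 sends $x'$. T2 places $-[c_j,x]$ at $B_j$ and zero at every $A_m$. By \eqref{eq:id}, $B_j$ obtains $\delta_jw_j$. Receiver $A_m$ obtains $[b_m,x']$, which again does not involve $w_m$. T2 subtracts its own contribution from the outputs of $B_1$ and $B_2$ and computes $x'$. It now knows $w$.

\underline{Slot 3:} T1 is silent. The two equations held by $A_m$ are independent, because $w\mapsto(x,x')$ is invertible. T2 places at $A_m$ a third combination of $(w_l)_{l\ne m}$, with a unit coefficient vector orthogonal to those of the first two. It places $u_j$ at $B_j$.

Every receiver now has the symbols it wants. Each message has delivered one symbol in three slots.

\subsection{Comparison of IA with and without Feedback}

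This subsection is informal and is not used in the proofs. Suppose that T1 tries to supply the third equations itself, using one beamforming vector per symbol. Receiver $A_m$ has no room for interference, so $w_m$ must travel along $a_m(t)$ in every slot. The $4\times4$ matrix of gains from the symbols to $B_1,\dots,B_4$ has rank two in each slot. If the interference at each $B_j$ is to occupy one dimension, these matrices must agree off the diagonal after their rows are scaled. A generic $4\times4$ matrix with its diagonal erased has exactly two completions of rank two, a familiar example in matrix completion \cite{KTT,BBS}. There are therefore only two essentially different slots, however many are used.

Two slots reveal all four symbols to a node that sees both antennas of T1, but they leave each $A_m$ one equation short. Feedback makes T2 such a node. The converse in Section~\ref{sec:conv} shows that the obstruction persists for arbitrary codes.

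\section{Proofs of Theorems \ref{thm:outer} and \ref{thm:fb}}\label{sec:fb}

\subsection{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

Consider a code of length $n$ with rates $R_m$ for $W_m$ and $R_j'$ for $U_j$. Let $\overline H$ be the state sequence. Below, $O(1)$ denotes a bound that depends neither on $P$ nor on the code, and $\epsilon_n\to0$. By Jensen's inequality, each output has differential entropy at most $\log P+O(1)$ given $\overline H$. Fano's inequality at $A_m$ therefore gives the first bound.

For the second bound, take $(i,j)=(1,2)$ by symmetry. Let $Y(t)$ and $Z(t)$ be the vectors of all outputs and all noises, and let
\[
\Omega(t)=\big(\overline H,W_1,W_2,U_1,\dots,U_4,Y(1),\dots,Y(t-1)\big).
\]
Fano's inequality at $B_j$, followed by further conditioning, gives
\begin{equation}\label{eq:o1}
n(R_j+R_j'-\epsilon_n)\le n\log P+O(n)-\sum_th\big(Y_{B_j}(t)\,\big|\,\Omega(t)\big),\qquad j=1,2 .
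\end{equation}
The messages $W_3$ and $W_4$ can be decoded from the outputs, and together with $\Omega(t)$ they determine both inputs at time $t$. Hence
\begin{equation}\label{eq:o2}
n(R_3+R_4-\epsilon_n)\le\sum_t\Big\{h\big(Y(t)\,\big|\,\Omega(t)\big)-h\big(Z(t)\big)\Big\}.
\end{equation}
The input $X_2(t)$ is a function of $\Omega(t)$, and $b_1(t),b_2(t)$ almost surely form a basis. Each of the other six outputs is thus a linear combination of $Y_{B_1}(t)$, $Y_{B_2}(t)$, $X_2(t)$ and the noises, with coefficients rational in $H(t)$. It follows that
\[
h\big(Y(t)\,\big|\,\Omega(t)\big)\le h\big(Y_{B_1}(t)\,\big|\,\Omega(t)\big)+h\big(Y_{B_2}(t)\,\big|\,\Omega(t)\big)+O(1).
\]
Adding \eqref{eq:o2} to the two inequalities \eqref{eq:o1} completes the proof.

\subsection{Achievability in Theorem \ref{thm:fb} and Proof of Corollary \ref{cor:relay}}\label{sec:fbach}

Fix $\zeta\in(0,1/2)$. Choose a compact set $\mathcal K$ of pairs $(a,b)$, of probability at least $1-\zeta$, on which Lemma~\ref{lem:id} applies and all $[a_m,a_l]$ and $[b_m,b_l]$ with $m\ne l$ are nonzero. Choose a compact set $\mathcal G$ of invertible matrices $G$ of probability at least $1-\zeta$. On these sets, all coefficients used by the nodes in Section~\ref{sec:scheme} are bounded. Given $P$, split $\mathcal K$ into finitely many pieces $\mathcal K_i$ of diameter at most $P^{-1/2}$. Let $p_i$ be the probability of $\mathcal K_i$, and fix a representative in each piece.

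The code has three phases of $n$ slots each. For each $i$, it runs the scheme $n_i=\lfloor(1-2\zeta)np_i\rfloor$ times, with the coefficients of the representative of $\mathcal K_i$. The slots are assigned as follows.
\begin{itemize}
\item Slot 1 of these runs uses the first $n_i$ times of phase one with $(a(t),b(t))\in\mathcal K_i$.
\item Slot 2 uses the first $n_i$ times of phase two with $(b(t),a(t))\in\mathcal K_i$ and $G(t)\in\mathcal G$.
\item Slot 3 of all runs uses, in a fixed order, the times of phase three with $G(t)\in\mathcal G$.
\end{itemize}
The transmitters are silent at all other times. The assignment is causal. Since $(a,b)$ and $(b,a)$ have the same law, it is completed with probability tending to one as $n\to\infty$.

Draw the codebooks independently, with symbols i.i.d.\ uniform on a disc of radius $c\sqrt P$. A small constant $c=c(\zeta)$ meets the power constraints for large $P$. Replacing a true channel of T1 by its representative changes an output by $O(P^{-1/2}\sqrt P)=O(1)$. These errors and the noises, including those that are fed back, pass through bounded linear maps. Each receiver therefore estimates each symbol it wants with mean squared error $O(1)$.

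Averaged over the other codebooks, the channel from a symbol to its estimate is memoryless over the runs of one piece. Its mutual information is at least $\log(\pi c^2P)-O(1)$. By the random coding theorem, applied to each message and each receiver that wants it, all eight messages achieve the rate
\[
\tfrac13(1-2\zeta)(1-\zeta)\big(\log P-O(1)\big).
\]
Letting $P\to\infty$ and then $\zeta\to0$ proves Theorem~\ref{thm:fb}.

For Corollary~\ref{cor:relay}, use only times at which the matrix from T1 to the relay and the matrix from the relay to the receivers also lie in compact sets of invertible matrices. This loses an arbitrarily small fraction of the times. Let T2 send only the symbols $u_j$, in Slot 3. The relay estimates $x$ and $x'$ from its own antennas and sends everything else that T2 sent before. The analysis is unchanged.

\section{Proof of Theorem \ref{thm:nofb}}\label{sec:nofb}

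\subsection{Algebraic Preliminaries}

Let $\beta_{jm}=[b_j,a_m]$. As $(a,b)$ varies, the matrix $\beta$ ranges over all $4\times4$ matrices of rank at most two.

\begin{lemma}\label{lem:alg}
The twelve polynomials $\beta_{jm}$ with $j\ne m$ are algebraically independent over $\C$. The field $\mathbb K$ that they generate over $\C$ contains none of the $\beta_{jj}$.
\end{lemma}
\begin{IEEEproof}
The matrices of rank two form a manifold of dimension $12$. Its tangent space at $\beta$ consists of the matrices $E$ such that $v'^{\,T}Ev=0$ for all $v'$ in the left kernel and all $v$ in the right kernel of $\beta$. Generically, these kernels are given by \eqref{eq:ker} and by its analogue for $b$, with nonzero coefficients $\gamma_m$ and $\gamma_m'$. A diagonal tangent matrix $E$ therefore satisfies $\sum_mE_{mm}\gamma_m\gamma'_m\,a_m\otimes b_m=0$, so $E=0$. Thus the projection onto the twelve off-diagonal entries is a local isomorphism. This proves the first claim.

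Next apply Lemma~\ref{lem:id} with $a$ and $b$ exchanged, and mark the resulting coefficients by primes. Comparing coefficients of $w_m$ in \eqref{eq:id} gives
\[
\beta_{jm}-\frac{\delta_j'}{\theta_j'}\,\mathbf 1\{j=m\}=\frac{[c_j',b_m]}{\theta_m'} .
\]
So a generic $\beta$ has a companion of rank at most two that agrees with it off the diagonal and differs from it in every diagonal entry. Suppose that $p\,\beta_{jj}=q$ identically, for polynomials $p\ne0$ and $q$ in the off-diagonal entries. This equation would hold both for $\beta$ and for its companion, which is impossible where $p\ne0$.
\end{IEEEproof}

For all $b,x,y,z\in\C^2$ we have $[b,x][y,z]+[b,y][z,x]+[b,z][x,y]=0$. Given nonzero rational functions $s_1,\dots,s_4$ of $(a,b)$, put
\[
Q_{jm}=s_m\beta_{jm},\qquad\pi_{ml}=s_ms_l[a_m,a_l],\qquad r_{jm}=Q_{jm}/Q_{j1} .
\]
Apply the three-term identity to $b_j$ and the three vectors $s_ma_m$ with $m\ne j$. For $j=1$ it reads
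\begin{equation}\label{eq:row1}
Q_{12}\pi_{34}+Q_{13}\pi_{42}+Q_{14}\pi_{23}=0 .
\end{equation}
For $j=2,3,4$ it reads
\begin{equation}\label{eq:rows}
\begin{bmatrix}\pi_{34}\\ \pi_{42}\\ \pi_{23}\end{bmatrix}
=R\begin{bmatrix}\pi_{12}\\ \pi_{13}\\ \pi_{14}\end{bmatrix},\qquad
R=\begin{bmatrix}0&-r_{24}&r_{23}\\ r_{34}&0&-r_{32}\\ -r_{43}&r_{42}&0\end{bmatrix}.
\end{equation}
By Lemma~\ref{lem:alg},
\begin{equation}\label{eq:det}
\det R=\frac{s_2s_3s_4}{s_1^3}\cdot\frac{\beta_{23}\beta_{34}\beta_{42}-\beta_{24}\beta_{43}\beta_{32}}{\beta_{21}\beta_{31}\beta_{41}}
\end{equation}
is a nonzero rational function.

\subsection{The Converse}\label{sec:conv}

Suppose that $\mathbf d(e)\in\Dno$. By Theorem~\ref{thm:outer}, whose proof allows the states to be known in advance, $e\le1/3$. Put
\[
\varepsilon_1=1-3e,\qquad\varepsilon_2=\varepsilon_3=\varepsilon_4=0 .
\]
We must show that $\varepsilon_1\ge1/2$. Take a sequence of codes with $P\to\infty$ and lengths $n=n(P)$, such that the error probability tends to zero and the rates divided by $\log P$ tend to $\mathbf d(e)$.

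\emph{Notation:} Let $N=P^{n/3}$. We write $p\lesssim q$ if $p\le N^{o(1)}q$ along the sequence, uniformly in any free indices, and $p\approx q$ if also $q\lesssim p$. Thus $(\log P)^{O(n)}\lesssim1$, and each $W_m$ takes $\approx N$ values. A tuple of values of $(W_1,\dots,W_4)$ is denoted by $w$, and $w_{-m}$ is that tuple without its $m$th entry. A set of tuples is \emph{dense} if it has $\approx N^4$ elements.

A \emph{cell} is a translate of $[0,1)^{2n}$ by an integer point of $\mathbb R^{2n}=\C^n$. For a bounded set $A\subset\C^n$, let $|A|$ be the number of cells that $A$ meets. For sets of integer points this is the cardinality. Let $\Cube=[-1,1]^{2n}$, so that two points of one cell differ by an element of $\Cube$. We write $A\prec B$ if $A$ is covered by $\lesssim1$ translates of $B$. This relation is transitive and is preserved under sums of sets. A quantity is \emph{negligible} if all its values lie in one set $E\prec\Cube$.

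A \emph{multiplier} is a nonzero rational function $u$ of $(a,b)$. Given the state sequence, it acts on $\C^n$ by multiplying coordinate $t$ by $u(a(t),b(t))$. Brackets are also taken coordinate by coordinate. The proof uses only finitely many multipliers, and they do not depend on the code. Call a state sequence \emph{moderate} if, for each of these multipliers,
\[
\sum_t\Big\{\log\big(1+\|H(t)\|^2\big)+\big|\log|u(a(t),b(t))|\big|\Big\}\le n\sqrt{\log P} .
\]
By Markov's inequality, the state sequence is moderate with probability tending to one. For a moderate sequence, covering one coordinate at a time gives $u\Cube\prec\Cube\prec u\Cube$. Also $\Cube+\Cube\prec\Cube$. Consequently
\[
|uA|\approx|A|,\qquad|A+B|\lesssim|A||B|,\qquad A\prec B\ \Rightarrow\ |A|\lesssim|B| .
\]
These rules are used below without further mention.

We need two published results about finite subsets $A,B$ of an abelian group \cite[Theorem 2.29 and Section 6.5]{TV}.
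\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers theorem.} Let $K\ge2$. Suppose that the sums of at least $|A||B|/K$ pairs in $A\times B$ lie in a set of size at most $K\sqrt{|A||B|}$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge K^{-C}|A|$, $|B'|\ge K^{-C}|B|$ and $|A'+B'|\le K^C\sqrt{|A||B|}$. Here $C$ is an absolute constant.
\item \emph{Pl\"unnecke--Ruzsa inequality.} If $|A+B|\le K|B|$, then $|A+A+A-A-A|\le K^5|B|$.
\end{itemize}
We also need the following form of Ruzsa's covering argument.

\begin{lemma}\label{lem:cover}
Let $A,F,\Sigma\subset\C^n$ be bounded, and let $\phi>0$. Suppose that for each $z\in A$ there is $F_z\subseteq F$ with $|F_z|\gtrsim\phi$ and $z+F_z\subseteq\Sigma$. Then $A$ is covered by $\lesssim|\Sigma|/\phi$ translates of $F-F+\Cube$.
\end{lemma}
\begin{IEEEproof}
Choose a maximal family of points $z^*\in A$ such that no cell meets two of the sets $z^*+F_{z^*}$. It has $\lesssim|\Sigma|/\phi$ members. For every $z\in A$, the set $z+F_z$ shares a cell with one of these sets. Then $z\in z^*+F-F+\Cube$.
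\end{IEEEproof}

The first step turns reliable decoding into bounds on numbers of cells.

\begin{lemma}\label{lem:geom}
There are a moderate state sequence and a dense set $\mathcal S_0$ such that the codewords $X(w)$ of T1, for $w\in\mathcal S_0$, have the following properties.
\begin{enumerate}
\item[(i)] If $w_{-m}=\tilde w_{-m}$, then $[a_m,X(w)-X(\tilde w)]\in\Cube$.
\item[(ii)] For each $j$ and each fixed $w_j$, the points $[b_j,X(w)]$ meet $\lesssim N^{1+\varepsilon_j}$ cells.
\item[(iii)] Each cell contains $[a_m,X(w)]$ for only $\lesssim1$ different values of $w_{-m}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\mathcal B\subset\C^n$ be the Euclidean ball of radius $2\sqrt n$ about the origin, and let
\[
\mathcal E=\Big\{y\in\C^n:\ \sum_t\frac{|y(t)|^2}{1+\|H(t)\|^2}\le nP\log P\Big\}.
\]
For a moderate state sequence, ${\rm vol}(\mathcal E)\lesssim P^n=N^3$. Consider one receiver, and suppose that the messages it wants take $M$ values jointly. Let $y_0$ be its noiseless received signal, and let $\mathcal R$ be the decoding region of the true value. With probability tending to one over the messages and states,
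\[
y_0+\mathcal B\subseteq\mathcal E,\qquad{\rm vol}(\mathcal R\cap\mathcal E)\le\frac{\log P}{M}{\rm vol}(\mathcal E),\qquad{\Pr}_Z\{y_0+Z\in\mathcal R\}\ge\tfrac12 .
\]
Each statement follows from Markov's inequality. The first uses the power constraints, the second uses the disjointness of the decoding regions, and the third uses the vanishing error probability.

We can therefore fix a moderate state sequence and values of $U_1,\dots,U_4$ such that, for at least half of the tuples $w$, all three statements hold at all eight receivers. Keep only these tuples. Since there is no feedback, the signal of T2 is now a constant, and it only translates $y_0$.

The noise lies in $\mathcal B$ with probability at least $3/4$, and its density is at most $\pi^{-n}$. Hence
\[
{\rm vol}\big(\mathcal R\cap(y_0+\mathcal B)\big)\ge\pi^n/4 .
\]
A ball of radius $O(\sqrt n)$ has volume $2^{O(n)}$ and meets $2^{O(n)}$ cells. So balls $y_0+\mathcal B$ with centers in distinct cells overlap at most $2^{O(n)}$ times. The points $y_0$ that belong to one region $\mathcal R$ thus meet $\lesssim N^3/M$ cells. At $B_j$ this is (ii). Likewise, the points $y_0$ in one cell belong to at most $2^{O(n)}$ different regions, since these regions are disjoint. At $A_m$ this is (iii).

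Finally, $M\approx N^3$ at $A_m$. So for each fixed $w_{-m}$, the points $[a_m,X(w)]$ meet at most $J\lesssim1$ cells. Label these cells by distinct numbers in $\{1,\dots,J\}$. Each tuple $w$ receives four labels, one for each $m$. Let $\mathcal S_0$ consist of the tuples with the most frequent quadruple of labels. This set is dense and satisfies (i).
\end{IEEEproof}

Property (i) forces the code to be a superposition, although the encoder of T1 is arbitrary.

\begin{lemma}\label{lem:add}
There are a dense set $\mathcal S_1\subseteq\mathcal S_0$ and maps $f_m$, from the values of $w_m$ occurring in $\mathcal S_1$ to $\C^n$, with the following properties.
\begin{enumerate}
\item[(a)] Each cell contains $f_m(w_m)$ for only $\lesssim1$ values of $w_m$.
\item[(b)] For each $j$ and each fixed $w_j$, the points $\sum_{m\ne j}\beta_{jm}f_m(w_m)$, $w\in\mathcal S_1$, meet $\lesssim N^{1+\varepsilon_j}$ cells.
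\item[(c)] For every dense $\mathcal S\subseteq\mathcal S_1$, the points $\sum_{m=2}^4[a_1,a_m]f_m(w_m)$, $w\in\mathcal S$, meet $\gtrsim N^3$ cells.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For tuples $w,w'$ and a set $I\subseteq\{1,2,3,4\}$, let $w^I$ agree with $w$ on $I$ and with $w'$ elsewhere. Let $\alpha\approx1$ be the fraction of tuples that lie in $\mathcal S_0$. Four applications of the Cauchy--Schwarz inequality show that all sixteen tuples $w^I$ lie in $\mathcal S_0$ for at least a fraction $\alpha^{16}$ of the pairs $(w,w')$. Fix $w'$ for which the set $\mathcal S_1$ of such $w$ is dense, and write $X^I=X(w^I)$.

For distinct $m,l$, every $V\in(\C^2)^n$ satisfies
\begin{equation}\label{eq:basis}
V=\frac{[a_m,V]\,a_l-[a_l,V]\,a_m}{[a_m,a_l]} .
\end{equation}
First take $V=X^{\{m\}}-X^\emptyset$, which depends only on $w_m$. By (i), $[a_m,V]\in\Cube$. So \eqref{eq:basis}, with any fixed $l\ne m$, gives $V=f_m(w_m)a_m$ up to a negligible error on each antenna, where $f_m=-[a_l,V]/[a_m,a_l]$.

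Next take $V=X^{I\cup\{m,l\}}-X^{I\cup\{m\}}-X^{I\cup\{l\}}+X^I$, with $m,l\notin I$. By (i), both $[a_m,V]$ and $[a_l,V]$ lie in $\Cube+\Cube$, so $V$ is negligible. Summing six such second differences gives
\begin{equation}\label{eq:add}
X(w)=X(w')+\sum_mf_m(w_m)\,a_m+\text{negligible},\qquad w\in\mathcal S_1 .
\end{equation}

For $i\ne m$, the point $[a_i,X^{\{m\}}]$ equals a constant plus $[a_i,a_m]f_m(w_m)$, up to a negligible error. Property (iii) at $A_i$ therefore gives (a). Property (b) follows from (ii) and \eqref{eq:add}. A dense set contains $\gtrsim N^3$ different values of $w_{-1}$, so (c) follows from (iii) and \eqref{eq:add}.
\end{IEEEproof}

The next lemma shows that the four components are essentially dilates of one set.

\begin{lemma}\label{lem:group}
There are multipliers $s_1=1,s_2,s_3,s_4$ and a set $\Gamma=-\Gamma\supseteq\Cube$ with the following properties.
\begin{enumerate}
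\item[(A)] $|\Gamma|\approx N$ and $\Gamma+\Gamma\prec\Gamma$.
\item[(B)] For distinct $j,m,l$, the set $(Q_{jm}/Q_{jl})\Gamma$ is covered by $\lesssim N^{\varepsilon_j}$ translates of $\Gamma$.
\item[(C)] $|\pi_{12}\Gamma+\pi_{13}\Gamma+\pi_{14}\Gamma|\gtrsim N^3$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A \emph{line} is a set of tuples obtained by fixing three coordinates. Call a dense set \emph{regular} if every line that meets it contains $\gtrsim N$ of its elements. Every dense set has a regular subset. Indeed, if the set contains a fraction $\alpha$ of all tuples, repeatedly empty any line of which it occupies a fraction smaller than $\alpha/8$. At most half of the set is removed. In a regular set, every value of $w_m$ that occurs at all occurs in $\gtrsim N^3$ tuples. Restricting $w_m$ to any $\gtrsim N$ occurring values therefore leaves a dense set.

We shrink a regular set $\mathcal S\subseteq\mathcal S_1$ four times, passing to a regular subset after each restriction. At each stage, let $F_m=\{f_m(w_m):w\in\mathcal S\}$.

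\emph{Slices.} Let $j,m,l$ be distinct. Fix the two coordinates other than $m$ and $l$ at their values in some element of $\mathcal S$. Let $\mathcal V$ be the set of values of $w_m$ in the resulting slice of $\mathcal S$. By regularity, $\mathcal V$ has $\gtrsim N$ elements, and each is paired in the slice with $\gtrsim N$ values of $w_l$. By (b), the sums
\begin{equation}\label{eq:slice}
\beta_{jm}f_m(w_m)+\beta_{jl}f_l(w_l)
\end{equation}
over the slice meet $\lesssim N^{1+\varepsilon_j}$ cells. By (a) and Lemma~\ref{lem:cover},
\begin{equation}\label{eq:star}
\beta_{jm}f_m(\mathcal V)\ \text{ is covered by }\lesssim N^{\varepsilon_j}\text{ translates of }\ \beta_{jl}(F_l-F_l)+\Cube .
\end{equation}

\emph{Construction of $\Gamma$.} Take a slice with $(j,m,l)=(3,1,2)$, and round each of the two terms in \eqref{eq:slice} to an integer point. By (a), this gives two sets $A,B$ of size $\approx N$ and $\gtrsim N^2$ pairs in $A\times B$. The sums of these pairs take $\lesssim N$ values. The Balog--Szemer\'edi--Gowers theorem provides $A'\subseteq A$ and $B'\subseteq B$, each of size $\approx N$, with $|A'+B'|\lesssim N$.

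Let $\mathcal V'$ be the set of values $w_1\in\mathcal V$ whose rounded term lies in $A'$, and put
\[
F=f_1(\mathcal V'),\qquad\Gamma=F-F+\Cube .
\]
Then $|F|\approx N$, and the Pl\"unnecke--Ruzsa inequality gives $|\Gamma+\Gamma+F|\lesssim N$. Hence $|\Gamma|\approx N$, and Lemma~\ref{lem:cover} gives $\Gamma+\Gamma\prec\Gamma$. This proves (A). Restrict $w_1$ to $\mathcal V'$. From now on, $F_1\prec\Gamma$.

\emph{The other components.} For $m=2,3,4$ in turn, let $j$ be the least element of $\{2,3,4\}\setminus\{m\}$, and put $s_m=\beta_{j1}/\beta_{jm}$. Since $\varepsilon_j=0$, statement \eqref{eq:star} with $l=1$, together with (A), gives $f_m(\mathcal V)\prec s_m\Gamma$. Restrict $w_m$ to $\mathcal V$. At the end, $\mathcal S$ is regular and
\begin{equation}\label{eq:Fm}
F_m\prec s_m\Gamma,\qquad m=1,\dots,4 .
\end{equation}
Property (C) follows from (c) and \eqref{eq:Fm}.

\emph{Proof of (B).} Apply \eqref{eq:star} to the final set $\mathcal S$, for any distinct $j,m,l$. By (A) and \eqref{eq:Fm}, the set $\beta_{jm}f_m(\mathcal V)$ is covered by $\lesssim N^{\varepsilon_j}$ translates of $Q_{jl}\Gamma$. It meets $\gtrsim N$ cells. So it has a subset $F^*$, contained in a single translate of $Q_{jl}\Gamma$, with $|F^*|\gtrsim N^{1-\varepsilon_j}$.

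By \eqref{eq:Fm} we also have $F^*\prec Q_{jm}\Gamma$, and hence $|Q_{jm}\Gamma+F^*|\lesssim N$. By Lemma~\ref{lem:cover}, $Q_{jm}\Gamma$ is covered by $\lesssim N^{\varepsilon_j}$ translates of $F^*-F^*+\Cube$. Since $F^*-F^*+\Cube\prec Q_{jl}\Gamma$, dividing by $Q_{jl}$ proves (B).
\end{IEEEproof}

We can now complete the converse. By (A), the functions $u$ that satisfy $u\Gamma\prec\Gamma$ are closed under sums, differences and products. By (B), they include the entries of the matrix $R$ in \eqref{eq:rows}, because $\varepsilon_2=\varepsilon_3=\varepsilon_4=0$. They therefore include the entries of the adjugate of $R$. Multiplying \eqref{eq:rows} by this adjugate gives
\begin{equation}\label{eq:adj}
(\det R)\big(\pi_{12}\Gamma+\pi_{13}\Gamma+\pi_{14}\Gamma\big)\prec\pi_{34}\Gamma+\pi_{42}\Gamma+\pi_{23}\Gamma .
\end{equation}
Next, \eqref{eq:row1} and $\Gamma=-\Gamma$ give
\[
\pi_{34}\Gamma\subseteq\pi_{42}\frac{Q_{13}}{Q_{12}}\Gamma+\pi_{23}\frac{Q_{14}}{Q_{12}}\Gamma .
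\]
By (A), and by (B) with $j=1$, the right side of \eqref{eq:adj} is thus covered by $\lesssim N^{2\varepsilon_1}$ translates of $\pi_{42}\Gamma+\pi_{23}\Gamma$. It therefore meets $\lesssim N^{2+2\varepsilon_1}$ cells. By \eqref{eq:det}, $\det R$ is a multiplier, so by (C) the left side meets $\gtrsim N^3$ cells. Hence $3\le2+2\varepsilon_1$, which is $e\le1/6$.

\subsection{Achievability of $\mathbf d(1/6)$}

Take $s_1=\dots=s_4=1$ in \eqref{eq:row1}--\eqref{eq:det}. Define the \emph{class} of a Laurent monomial in the twelve variables $\beta_{jm}$, $j\ne m$, to be
\[
(\text{exponent of }\beta_{13})+2\,(\text{exponent of }\beta_{14})\pmod 3 .
\]
Let $L$ be a multiple of three. Let $\mathcal M$ be the set of monomials of nonzero class with all exponents in $\{0,\dots,L-1\}$. It has $D=\frac23L^{12}$ elements.

\begin{lemma}\label{lem:indep}
For each $i$, the $3D$ polynomials $\pi_{im}\mu$, with $m\ne i$ and $\mu\in\mathcal M$, are linearly independent over $\C$.
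\end{lemma}
\begin{IEEEproof}
Let $\mathbb K_0\subset\mathbb K$ be the field generated by the nine variables $\beta_{jm}$ with $j\ge2$ and $m\ne j$. Consider the six-dimensional $\mathbb K$-vector space with basis symbols $E_{ml}=-E_{lm}$, and the $\mathbb K$-linear map that sends $E_{ml}$ to $\pi_{ml}$. The image has dimension at least two. Otherwise the identity $\beta_{11}\pi_{23}=\beta_{12}\pi_{13}-\beta_{13}\pi_{12}$ would put $\beta_{11}$ in $\mathbb K$, contrary to Lemma~\ref{lem:alg}. So the kernel has dimension at most four.

Equation \eqref{eq:row1} and the three rows of \eqref{eq:rows} give kernel elements $\rho_1,\dots,\rho_4$. The element $\rho_j$ involves exactly the three symbols $E_{ml}$ with $m,l\ne j$. The elements $\rho_2,\rho_3,\rho_4$ are independent. Modulo their span, $E_{34},E_{42},E_{23}$ form a basis in which every $E_{ml}$ has coordinates in $\mathbb K_0$, because $R$ is invertible over $\mathbb K_0$. The coordinates of $\rho_1$ are $(\beta_{12},\beta_{13},\beta_{14})$. Hence $\rho_1,\dots,\rho_4$ form a basis of the kernel.

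Suppose that $\sum_{m\ne i}\varphi_m\pi_{im}=0$, with each $\varphi_m$ in the $\C$-span of $\mathcal M$. Then
\begin{equation}\label{eq:syz}
\sum_{m\ne i}\varphi_mE_{im}=\sum_j\tau_j\rho_j
\end{equation}
for some $\tau_j\in\mathbb K$. Reducing modulo $\rho_2,\rho_3,\rho_4$ shows that $\tau_1\beta_{12}$, $\tau_1\beta_{13}$ and $\tau_1\beta_{14}$ are $\mathbb K_0$-combinations of the $\varphi_m$. They are thus polynomials in $\beta_{12},\beta_{13},\beta_{14}$ over $\mathbb K_0$ with no term of class $0$. It follows that $\tau_1$ is a Laurent polynomial with no term of class $0$, $2$ or $1$. So $\tau_1=0$.

If $\{i,k,m,l\}=\{1,2,3,4\}$, the symbol $E_{ml}$ is absent from the left side of \eqref{eq:syz}, and on the right it occurs only in $\rho_i$ and $\rho_k$. Hence $\tau_i=0$ if and only if $\tau_k=0$, for every $k\ne i$. Since $\tau_1=0$, all the $\tau_j$ vanish, and so do all the $\varphi_m$. The monomials in $\mathcal M$ are independent by Lemma~\ref{lem:alg}, which completes the proof.
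\end{IEEEproof}

The scheme uses blocks of $3D$ slots. Message $W_m$ supplies one symbol $w_{m,\mu}$ per block for each $\mu\in\mathcal M$. In every slot of the block, T1 sends
\[
X_1=\sum_m\sum_{\mu\in\mathcal M}w_{m,\mu}\,\mu\,a_m ,
\]
evaluated at the current state. T2 precodes with the adjugate of $G$. It places zero at each $A_m$ and places $\det G\cdot\sum_{k=1}^{D_j}G_{11}^{\,k}u_{j,k}$ at $B_j$, where $G_{11}$ is the first entry of $G$ and the $u_{j,k}$ are symbols of $U_j$. The numbers $D_j$ are chosen below.

At each receiver, every symbol arrives multiplied by a polynomial in the current state. If at most $3D$ linearly independent polynomials are evaluated at $3D$ independent states, the resulting vectors are almost surely independent. By Lemma~\ref{lem:indep}, each $A_i$ can therefore solve for its $3D$ symbols.

At $B_j$, the interfering symbols arrive on the monomials $\beta_{jm}\mu$ with $m\ne j$. Let $I_j$ be the number of distinct monomials of this form. For $j\ge2$, the exponents of $\beta_{13}$ and $\beta_{14}$ are unchanged. Hence, as $L\to\infty$,
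\[
I_j\le\tfrac23L^2(L+1)^{10}=(1+o(1))D\quad(j\ge2),\qquad I_1\le(L+1)^{12}=\big(\tfrac32+o(1)\big)D .
\]
The $D$ polynomials $\beta_{jj}\mu$ that carry $W_j$ are linearly independent modulo these monomials, because $\beta_{jj}\notin\mathbb K$. The polynomials that carry $U_j$ are independent modulo all the others, because they vanish at $G=0$ and the others do not involve $G$. So $B_j$ can solve for its symbols if $D_j=2D-I_j$.

All precoders have finite second moments, so the symbols may have power proportional to $P$. The receive filters are rational in the states, so each symbol carries $\log P-O(1)$ bits per block. The DoF are $d_m=1/3$ and $e_j=D_j/(3D)$. Letting $L\to\infty$ shows that $\mathbf d(1/6)\in\Dno$. This completes the proof of Theorem~\ref{thm:nofb}.

\section{Conclusion}

Output feedback, and likewise a causal relay, can enlarge the DoF region of a fully connected Rayleigh fading network with perfect instantaneous CSIT. In the network studied here, feedback exactly doubles the DoF available to one message when the other seven are held at $1/3$. The negative results of \cite{CJ09,HJ} are therefore not instances of a general law about generic channels. Only one edge of the two DoF regions has been determined, and the example relies on both multicast demands and multiple transmit antennas. It would be interesting to find the smallest network that shows a gain, and to learn how large the gain can be in larger networks.

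\appendix[Proof of Theorem \ref{thm:const}]

For almost every $H$, the finitely many rational functions used in Sections~\ref{sec:outer} and~\ref{sec:conv} are finite and nonzero at $H$. The constant state sequence is then moderate for large $P$, and the converse applies as written.

With feedback, the exchanged state $(b,a)$ never occurs. We imitate it by using the monomial constellations of real interference alignment \cite{MGMK,MA}. Write $h=(a,b)\in\C^{16}$ and $h^\sigma=(b,a)$. Fix $L$, and let $D=(L+1)^{16}$.

We use the following consequence of Kleinbock's theorem \cite{Kl}. Let $\phi_1=1,\phi_2,\dots,\phi_D$ be holomorphic functions of a complex variable that are linearly independent over $\mathbb R$. Then for almost every $z$ there is $c>0$ such that $|\sum_ik_i\phi_i(z)|\ge c\,(\max_i|k_i|)^{-D/2}$ for every nonzero integer vector $k$. Apply this to the monomials in sixteen variables, restricted to the curves $h_i=c_iz^{(L+1)^{i-1}}$ with $c_i\ne0$, and use Fubini's theorem. For almost every $h$, we obtain a constant $c>0$ such that
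\begin{equation}\label{eq:dioph}
|p(h)|\ge c\,q^{-D/2}\qquad\text{and}\qquad|p(h^\sigma)|\ge c\,q^{-D/2}
\end{equation}
whenever $p$ is a nonzero integer polynomial of degree at most $L$ in each variable with coefficients bounded by $q$.

Put $q=\lfloor P^{1/(D+3)}\rfloor$ and $\lambda=c'\sqrt P/q$, where $c'$ is a small constant. Let each symbol of $W_m$ be a polynomial $p_m$ of degree less than $L$ in each variable, with coefficients in $\{0,\dots,q-1\}$. In Slot 1, T1 sends $x=\lambda\sum_mp_m(h)\,a_m$.

Each coordinate of $x$, and each signal $[a_i,x]$, is $\lambda$ times the value at $h$ of an integer polynomial of degree at most $L$ in each variable with coefficients $O(q)$. By \eqref{eq:dioph}, the possible values are separated by at least a constant times $\lambda q^{-D/2}$, which tends to infinity. Hence $A_i$ identifies its polynomial with error probability tending to zero. T2 does the same for the two coordinates of $x$, using the fed-back outputs. Each of these nodes then evaluates its polynomials at $h^\sigma$ instead of $h$.

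These nodes now hold exactly what they would have learned if Slot 1 had taken place over the channel $h^\sigma$ with the symbols $w_m=\lambda p_m(h^\sigma)$. The receivers $B_j$ make no use of Slot 1. The true channel $h$ is obtained from $h^\sigma$ by exchanging the two groups. So Slots 2 and 3 can be run as in Section~\ref{sec:scheme}, with Lemma~\ref{lem:id} applied at $h^\sigma$.

Unless a detection error occurred in Slot 1, each receiver obtains the symbols it wants in noise of bounded variance. It identifies the polynomials $p_m$ by \eqref{eq:dioph}. The symbols of $U_j$ use the same constellation. All inputs have power $O(\lambda^2q^2+1)$, so a small $c'$ meets the constraints.

The symbol error probabilities tend to zero as $P\to\infty$. By Fano's inequality and an outer random code, each message achieves the rate $\frac13(1-o(1))L^{16}\log q$. Its DoF is thus at least
\[
\frac13\cdot\frac{L^{16}}{(L+1)^{16}+3},
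\]
which tends to $1/3$ as $L\to\infty$.

\end{document}
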